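\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{dfn}[theorem]{Definition}
\newenvironment{definition}{\begin{dfn}\rm}{\end{dfn}}
\newenvironment{proof}{\noindent{\sl Proof.}}{\hfill$\square$\par\medbreak}
\newcommand{\zz}{\mathbf{Z}}

\begin{document}

\begin{center}
{\bf\large A SHORT PROOF OF THE FACTORIZATION\\[1ex]
THEOREM FOR STRING LINKS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip4ex

\noindent{\bf Abstract} The Alexander polynomial of the closure of a string link is
the product of a Reidemeister torsion and a rational function determined by the
Gassner matrix; this is a theorem of Kirk, Livingston and Wang. We give a short
proof. Closing an $n$-strand string link adds $n$ relations to its group, and any
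one of them is redundant. Once one is discarded, the Alexander polynomial is given
by a determinant containing the matrix of the torsion as a block, and the theorem is
Schur's formula for that determinant. The multi-variable case, the one-variable case
and all intermediate colorings are treated together.

\section{Introduction}

The Alexander polynomial of a closed braid can be read from the Burau or Gassner
matrix of the braid \cite{birman}. Le Dimet \cite{ledimet} extended the Gassner
matrix to string links, where its entries are rational functions, and Kirk,
Livingston and Wang \cite[Theorem 6.9]{klw} found what becomes of the classical
formula. If $L$ is a pure string link with at least two strands, with Gassner matrix
$\gamma(L)$ and closure $\hat L$, then up to units
$$\Delta_{\hat L}=\tau(L)\cdot\frac{\det\big((I-\gamma(L))(i,j)\big)}{1-t_j}.$$
Here $M(i,j)$ is the matrix $M$ without its $i$th row and $j$th column. The factor
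$\tau(L)$ is a Reidemeister torsion, and it equals the determinant of a square block
$(A\ B)$ of the Fox matrix of $L$. There is a one-variable version for arbitrary
string links. Levine \cite{levine} found a related factorization of the Conway
polynomial.

Two proofs are given in \cite{klw}. The first writes the Wirtinger matrix of
$\hat L$ as a product with $(A\ B)$ as one factor. The Alexander polynomial comes
from a minor of this product, and forming that minor removes a row of $(A\ B)$. To
recover $\det(A\ B)$, the diagram is modified, $(A\ B)$ is row reduced to a nearly
diagonal form, and the minor is followed through the reduction. Passing from the
$(1,1)$ minor to the others takes a lemma on cofactors and an eigenvector obtained
from the Gassner matrix of the full twist. The second proof uses a Mayer--Vietoris
formula for the torsion of non-acyclic complexes, together with the interpretation
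of $\Delta_{\hat L}$ as a torsion.

Our proof discards a {\it closing} relation instead of a crossing relation. The
block $(A\ B)$ then survives whole inside the minor, and its Schur complement is
exactly $(I-\gamma(L))(i,j)$. This gives the formula for every $i$ and $j$ with none
of the steps just listed, and without using the formula for braids.

The ingredients have all appeared before. For closed braids the redundancy of one
closing relation is classical \cite{birman}. Goda and Sakasai \cite[Section 3]{gs}
keep the generators at both ends and adjoin gluing relations, as we do. They treat a
knot exterior cut along a Seifert surface, where a full determinant appears in place
of a minor, and they conclude with the matrix factorization of \cite{klw}. Kerler and
Wang \cite{kw} apply Schur complements to the Burau matrix of a string link, after
presenting the string link as a partially closed braid. Schur's formula is also the
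stitching rule in the tangle calculus of Bar-Natan and Selmani \cite{bns,vo}, whose
invariants are defined from diagrams, and related determinants define the tangle
invariant of \cite{bcf}. What we contribute is the arrangement that reduces the
theorem, with its original topological definitions, to one use of that formula.

\vskip3ex

\noindent{\bf Contents}

In Section 2 we recall the definitions and express the Gassner matrix, the torsion
and the Alexander polynomial in terms of Fox matrices. These three lemmas are known,
and we prove them so that nothing rests on a result of \cite{klw}.

Section 3 contains the factorization theorem and its proof.

The remaining sections are not needed for the proof. Section 4 derives the formulas
of \cite{klw} for the reduced Gassner matrix, the higher Alexander ideals and the
knot closure. Section 5 gives an example.

\section{The Gassner matrix, torsion, and the Fox calculus}

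Let $L\subset D^2\times[0,1]$ be a string link with $n$ strands, not necessarily
pure. Let $X$ be its compact exterior, and let $X_0$ and $X_1$ be the planar surfaces
at the bottom and top of $X$. A vertical arc $P\subset\partial D^2\times[0,1]$ serves
as base point for $\pi=\pi_1X$. The groups $\pi_1X_0$ and $\pi_1X_1$ are generated by
the standard meridians $\mu_1,\dots,\mu_n$ and $\mu_1',\dots,\mu_n'$. The products
$\mu_n\cdots\mu_1$ and $\mu_n'\cdots\mu_1'$ are the two boundary circles of the
annulus $\partial D^2\times[0,1]$, so
\begin{equation}\label{boundary}
\mu_n\cdots\mu_1=\mu_n'\cdots\mu_1'\qquad\mbox{in }\pi.
\end{equation}

Color each component of $\hat L$ with a variable, repetitions being allowed, and let
$m$ be the number of distinct variables. Let $\Lambda$ be the ring of integral
Laurent polynomials in these variables and $F$ its fraction field. We write $\doteq$
for equality up to a unit of $\Lambda$. Sending each meridian to its color defines a
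homomorphism $\epsilon$ on the group of $\hat L$, and hence on $\pi$. Put
$t_k=\epsilon(\mu_k)=\epsilon(\mu_k')$. In the {\it Gassner case} $L$ is pure and
$m=n\ge2$. In the {\it Burau case} $L$ is arbitrary, $m=1$, and every $t_k$ equals
$t$.

The {\it Fox matrix} of a presentation of either group is
$W=(\epsilon(\partial r/\partial x))$, with a row for each relator $r$ and a column
for each generator $x$. We use three textbook facts; see \cite{fox} and
\cite[Chapter 9]{bz}.
\begin{enumerate}
\item[(a)] A {\it cocycle} is an $F$-valued function on the group satisfying
$f(gh)=f(g)+\epsilon(g)f(h)$. Evaluation on the generators identifies the cocycles
with the column vectors killed by $W$.
\item[(b)] If the group is $\pi_1(Y,y)$, then $H_1(Y,y;\Lambda)$ is generated by the
classes of the generators, with the rows of $W$ as defining relations.
\item[(c)] For a $\Lambda$-module presented on $q$ generators, the ideal $E_k$
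generated by the minors of size $q-k$ of the relation matrix depends only on the
module.
\end{enumerate}
Taking $Y=S^3-\hat L$ gives the Alexander ideals $E_k(\hat L)$. The {\it Alexander
polynomial} $\Delta_{\hat L}$ is the greatest common divisor of $E_1(\hat L)$.

As in \cite{klw}, take any diagram of $L$ in which every strand has an
undercrossing. If there are $c$ crossings, the Wirtinger presentation of $\pi$ has
$c$ relators and the $c+n$ generators
$$\mu_1,\dots,\mu_n,\qquad z_1,\dots,z_{c-n},\qquad \mu_1',\dots,\mu_n'.$$
Its Fox matrix, divided into the three corresponding blocks of columns, is the
{\it Wirtinger--Fox matrix} $(A\ B\ C)$. We write $D$ for the $c\times c$ matrix
$(A\ B)$.

\begin{definition}
\begin{enumerate}
\item The {\it Gassner matrix} $\gamma=\gamma(L)$ is the $n\times n$ matrix over $F$
that carries the column $(f(\mu_k'))_k$ to the column $(f(\mu_k))_k$ for every cocycle
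$f$ on $\pi$, that is, for every element of $H^1(X,P;F)$. For $m=1$ it is the
{\it Burau matrix} $\beta(L)$.
\item The {\it torsion} $\tau(L)$ is the Reidemeister torsion of the cochain complex
$C^*(X,X_1;F)$, based by lifts of cells.
\end{enumerate}
\end{definition}

These are the conventions of \cite[Sections 4 and 6]{klw}. In particular, the torsion
of a complex concentrated in degrees $1$ and $2$ is the determinant of its
differential. Torsion is defined up to units of $\Lambda$ and may be computed from
any handle decomposition \cite[Section 9]{milnor}. The next two lemmas show that both
definitions make sense; for the arguments compare \cite[Section 3]{sakasai} and
\cite[Section 3]{cfk}.

\begin{lemma}\label{gassner}
The polynomial $\det D$ takes the value $\pm1$ when all variables are set to $1$. A
cocycle on $\pi$ is uniquely determined by its values on the $\mu_k'$, which are
arbitrary, and
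$$\gamma=-(I\ \ 0)\,D^{-1}C.$$
\end{lemma}

\begin{proof}
With all variables set to $1$, the square matrix $D$ presents the quotient of
$H_1(X;\zz)$ by the $\mu_k'$. This quotient is zero, since each generator is
conjugate to some $\mu_k'$. The first claim follows, and $D$ is invertible over $F$.
By (a), cocycles are the solutions of $Dx+Cy=0$, where $y$ lists the values on the
$\mu_k'$. Thus $x=-D^{-1}Cy$, and the first $n$ entries of $x$ are the values on the
$\mu_k$.
\end{proof}

\begin{lemma}\label{torsion}
The complex $C^*(X,X_1;F)$ is acyclic and $\tau(L)\doteq\det D$.
\end{lemma}

\begin{proof}
The manifold $X$ is a connected cobordism between the nonempty surfaces $X_1$ and
$X_0$, so it can be built on a collar of $X_1$ with only $1$-handles and $2$-handles.
There are equally many of each, because $\chi(X)=\frac12\chi(\partial X)=\chi(X_1)$.
The relative chain complex over $\Lambda$ is therefore a single square matrix $D'$,
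which presents $H_1(X,X_1;\Lambda)$.

For $p=P\cap X_1$, the exact sequence of $(X,X_1,p)$ identifies this module with the
quotient of $H_1(X,p;\Lambda)$ by the classes of the $\mu_k'$. By (b), $D$ also
presents it. By (c) with $k=0$ we have $\det D'\doteq\det D\ne0$. Hence the complex
is acyclic over $F$, with torsion $\det D'\doteq\det D$.
\end{proof}

The third lemma goes back to Fox \cite{fox}.

\begin{lemma}\label{minor}
Let $W$ be the Fox matrix of a presentation of the group of $\hat L$ with $q$
generators, all meridians, and $q-1$ relators. Let $W_x$ be obtained by deleting the
column of the generator $x$. Then $\det W_x\doteq(1-\epsilon(x))\Delta_{\hat L}$ if
$m\ge2$, and $\det W_x\doteq\Delta_{\hat L}$ if $m=1$.
\end{lemma}

\begin{proof}
Let $\kappa$ be the column of minors $\det W_x$, taken with alternating signs. Its
entries generate $E_1(\hat L)$, and $W\kappa=0$ by Laplace expansion. The nonzero
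column $w=(1-\epsilon(x))_x$ is also killed by $W$, since $1-\epsilon$ is a cocycle.
Either $\kappa=0$ or the kernel of $W$ is a line, so $\kappa=\delta w$ for some
$\delta\in F$.

If $m=1$, the entries of $\kappa$ are all equal, and each is their greatest common
divisor. If $m\ge2$, then $w$ has two coprime entries in the unique factorization
domain $\Lambda$. Hence $\delta$ lies in $\Lambda$ and is the greatest common divisor
of the entries of $\kappa$.
\end{proof}

\section{String link closure and the factorization theorem}

Following \cite{klw}, choose $i,j\in\{1,\dots,n\}$ and define the {\it Alexander
function} of $L$ by
\begin{equation}\label{function}
\Delta_L=(-1)^{i+j}\,t_1\cdots t_i\,\frac{\det\big((I-\gamma)(i,j)\big)}{1-t_j}.
\end{equation}
For $m=1$ put $\bar\Delta_L=(1-t)\Delta_L$; when $i=j=1$ this is
$t\det((I-\beta(L))(1,1))$. For $m=1$ we also write $\bar\Delta_{\hat L}$ and
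$\bar\tau(L)$ for the Alexander polynomial and the torsion. The theorem is proved for
every choice of $i$ and $j$, so we need not know beforehand that the choice is
immaterial.

\begin{theorem}[Kirk--Livingston--Wang]\label{main}
Let $L$ be a string link whose closure is colored with $m$ variables, and let
$(A\ B\ C)$ be the Wirtinger--Fox matrix of a diagram of $L$.
\begin{enumerate}
\item $\tau(L)\doteq\det(A\ B)$. In particular $\tau(L)$ lies in $\Lambda$ and takes
the value $\pm1$ when all variables are set to $1$.
\item If $m\ge2$, and in particular in the Gassner case,
$$\Delta_{\hat L}\doteq\tau(L)\cdot\Delta_L.$$
\item If $m=1$, then
$$\bar\Delta_{\hat L}\doteq\bar\tau(L)\cdot\bar\Delta_L.$$
\end{enumerate}
\end{theorem}

\begin{proof}
The first statement is contained in Lemmas \ref{gassner} and \ref{torsion}.

Closing the diagram creates no crossings, so the group of $\hat L$ is obtained from
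$\pi$ by adding the $n$ relators $\mu_k'\mu_k^{-1}$. Keep all $c+n$ generators. The
Fox matrix is then
$$V=\left(\begin{array}{cc|c}A&B&C\\ \hline -I&0&I\end{array}\right).$$
We compute $\det V(c+i,c+j)$ in two ways.

First, the $i$th new relator is redundant: if $\mu_k=\mu_k'$ for all $k\ne i$, then
cancelling in (\ref{boundary}) gives $\mu_i=\mu_i'$. Lemma \ref{minor} therefore
applies to $V$ without row $c+i$. Taking $x=\mu_j'$ gives
\begin{equation}\label{first}
\det V(c+i,c+j)\doteq
\begin{cases}(1-t_j)\,\Delta_{\hat L}&\mbox{if }m\ge2,\\
\bar\Delta_{\hat L}&\mbox{if }m=1.\end{cases}
\end{equation}

Second, for blocks of any compatible sizes with $D$ invertible, subtracting $RD^{-1}$
times the upper rows from the lower rows gives Schur's formula
$$\det\begin{pmatrix}D&Q\\R&S\end{pmatrix}=\det D\cdot\det(S-RD^{-1}Q).$$
For the matrix $V$, the complement $S-RD^{-1}Q$ is $I+(I\ \ 0)D^{-1}C$, which equals
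$I-\gamma$ by Lemma \ref{gassner}. Deleting row $c+i$ and column $c+j$ of $V$ leaves
$D$ untouched and deletes row $i$ and column $j$ of the complement. Hence
\begin{equation}\label{second}
\det V(c+i,c+j)=\det D\cdot\det\big((I-\gamma)(i,j)\big).
\end{equation}
Since $\det D\doteq\tau(L)$, comparing (\ref{first}) with (\ref{second}) proves the
second and third statements.
\end{proof}

\section{The Alexander function, higher ideals, and the knot closure}

Theorem \ref{main} shows that (\ref{function}) is independent of $i$ and $j$ up to
units. The relation (\ref{boundary}) also gives exact independence, and with it the
formula of \cite[Lemma 6.7]{klw}.

Let $v=(1-t_1,\dots,1-t_n)^T$. The cocycle $1-\epsilon$ takes these values at both
ends of $L$, so $\gamma v=v$. The {\it reduced} Gassner matrix $\tilde\gamma$ is the
map induced by $\gamma$ on $F^n/Fv=H^1(X_1;F)$. For $m=1$ it is written
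$\tilde\beta$.

\begin{proposition}\label{reduced}
For every $i$ and $j$, the function (\ref{function}) satisfies
$$\det(I-\tilde\gamma)=\big((t_1\cdots t_n)^{-1}-1\big)\,\Delta_L.$$
For $m=1$ this reads $\det(I-\tilde\beta)=(t^{-1}+\cdots+t^{-n})\,\bar\Delta_L$.
\end{proposition}

\begin{proof}
Put $M=I-\gamma$ and let $u$ be the row with entries $u_k=(t_1\cdots t_k)^{-1}$. Every
cocycle satisfies
$$f(\mu_n\cdots\mu_1)=t_1\cdots t_n\sum_k u_kf(\mu_k),$$
and likewise at the top. So (\ref{boundary}) gives $uM=0$, and we also have $Mv=0$.

If $M$ has rank $n-1$, the columns of its adjugate are multiples of $v$ and the rows
are multiples of $u$. Otherwise the adjugate is zero. In both cases
$\operatorname{adj}M=\lambda vu$ for some $\lambda\in F$, and the $(j,i)$ entry of
this equation says that $\lambda=\Delta_L$. Finally, comparing coefficients of $s$ in
$\det(sI+M)=s\det(sI+I-\tilde\gamma)$ gives
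$$\det(I-\tilde\gamma)=\operatorname{tr}\operatorname{adj}M=\lambda\,uv,$$
and the sum $uv$ telescopes to $(t_1\cdots t_n)^{-1}-1$.
\end{proof}

The next two statements correspond to \cite[Corollary 6.10]{klw} and to the formula
of \cite[Theorem 6.11]{klw}.

\begin{corollary}
The ideal $E_k(\hat L)$ is zero if and only if $\dim_F\ker(I-\gamma)>k$.
\end{corollary}

\begin{proof}
The row operation in the proof of Theorem \ref{main} shows that $V$ has rank
$c+\operatorname{rank}(I-\gamma)$. The ideal vanishes exactly when this rank is less
than $c+n-k$.
\end{proof}

\begin{corollary}
Let $L\sigma$ be obtained by placing an $n$-strand braid $\sigma$ on top of $L$. Then
$$\bar\Delta_{\hat L}\cdot\det\big(I-\tilde\beta(L)\tilde\beta(\sigma)\big)\doteq
\bar\Delta_{\widehat{L\sigma}}\cdot\det\big(I-\tilde\beta(L)\big).$$
\end{corollary}

\begin{proof}
The exterior of $\sigma$ is a collar, so $\bar\tau(L\sigma)\doteq\bar\tau(L)$.
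Restricting cocycles to the two pieces gives $\beta(L\sigma)=\beta(L)\beta(\sigma)$.
Now apply Theorem \ref{main} and Proposition \ref{reduced} to both $L$ and $L\sigma$.
\end{proof}

When $L$ is pure and $\sigma$ permutes the strands cyclically, this compares the link
$\hat L$ with the knot $\widehat{L\sigma}$.

\section{An example}

The two-strand pure string link considered in \cite[Section 4]{sakasai} has Wirtinger
relations
$$\mu_2'\mu_1(\mu_2')^{-1}=z,\qquad \mu_1\mu_1'\mu_1^{-1}=z,\qquad
z\mu_2z^{-1}=\mu_2'.$$
With the generators in the order $\mu_1,\mu_2,z,\mu_1',\mu_2'$,
$$V=\left(\begin{array}{ccc|cc}
t_2&0&-1&0&1-t_1\\
1-t_1&0&-1&t_1&0\\
0&t_1&1-t_2&0&-1\\ \hline
-1&0&0&1&0\\
0&-1&0&0&1
\end{array}\right).$$
The upper left block has determinant $t_1(t_1+t_2-1)\doteq\tau(L)$, and its Schur
complement is
$$I-\gamma=\frac1{t_1+t_2-1}
\begin{pmatrix}t_2-1&1-t_1\\ t_2(1-t_2)&t_2(t_1-1)\end{pmatrix}.$$
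Thus $\Delta_L=-t_1t_2/(t_1+t_2-1)$, and Theorem \ref{main} gives
$\Delta_{\hat L}\doteq1$ although neither factor is a unit. As a check, imposing only
$\mu_1'=\mu_1$ forces $z=\mu_1$, then $[\mu_1,\mu_2']=1$, then $\mu_2'=\mu_2$. So the
group of the closure is $\zz^2$, whose Alexander polynomial is $1$.

\end{document}
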